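# On the Relative Entropy of Entanglement and Its Regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the regularized relative entropy of entanglement of all qubit–qudit states and of all states of rank two. It is given on a single copy, by differentiating the norms that interpolate between the Hilbert norm and the nuclear norm of a purification. We deduce that it is strongly superadditive on these states, and that for two qubits it equals the regularized Rains bound. We also classify the full-rank two-qubit states that need no regularization, and obtain a closed formula for amplitude damped states.

## 1 Introduction

Vollbrecht and Werner [25] noticed that two copies of a state can have less than twice the relative entropy of entanglement $E_R$ of one copy. This makes it necessary to consider the limit
$$E_R^\infty(\rho)=\lim_{n\to\infty}\frac1nE_R(\rho^{\otimes n}).$$
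By the generalized quantum Stein lemma [4, 10, 11], this limit is the optimal error exponent for testing $\rho^{\otimes n}$ against all separable states. Its value is known for special families in which one copy suffices [13, 15, 24, 29], and has recently been found for antisymmetric states [9]. To our knowledge, even for two qubits there was no general formula on boundedly many copies, and no estimate of the number of copies needed for a given accuracy.

The methods of Fang, Fawzi and Fawzi [6] and of Beigi, Rubboli and Tomamichel [2] apply to families of convex sets whose support functions are multiplicative across blocks of any number of copies. Separable states do not have this property, even when each copy is a pair of qubits. The recent determination of the entanglement cost of two-qubit and qubit–qudit states [5, 21] does not settle the matter either. It proceeds by showing that regularization is unnecessary, and for $E_R$ this is false for almost every entangled two-qubit state.

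Our main result, Theorem 1, solves the problem whenever one party is a qubit or the state has rank two. If $\psi$ is a purification of $\rho$, then
$$E_R^\infty(\rho)=2\,\frac{d}{d\theta}\Big|_{\theta=0^+}\|\psi\|_\theta-S(\rho),$$
where $\|\cdot\|_\theta$ is the complex interpolation norm between the Hilbert norm and the nuclear norm of three-way tensors. The formula is variational, but involves only one copy of $\psi$. Moreover, the limit defining $E_R^\infty$ converges with an explicit error $O(\log n/n)$. The hypothesis is sharp: the formula fails for a state of rank three on $\mathbb C^3\otimes\mathbb C^3$.

There are several consequences. In general $E_R^\infty$ is not additive, and it is known to be superadditive only up to a factor $\frac12$ (see [9] and its references). Theorem 2 gives exact strong superadditivity between one of our states and an arbitrary partner. For two qubits, Theorem 3 identifies $E_R^\infty$ with the regularized Rains bound, and Theorem 4 lists the full-rank entangled states for which $E_R^\infty=E_R$. In the last section we evaluate the formula for a two-parameter family that contains the Choi states of amplitude damping channels.

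Differentiating an interpolation inequality at the boundary is a familiar way to obtain entropy inequalities [9, 16]. Our upper bound uses the classical device of Fekete points, and is close in spirit to Finski's comparison of submultiplicative norms with supremum norms [7]. For the lower bound, the point is that multiplicativity is needed only when one of the two factors lives on a single copy.

## 2 Separable states and tensor norms

All Hilbert spaces are complex and finite dimensional, and logarithms are natural. In a tensor product of several systems, the factors held by the same party are grouped together.

### 2.1 Relative entropies

Let $S(\rho)=-\operatorname{tr}\rho\log\rho$ and $D(\rho\|\sigma)=-S(\rho)-\operatorname{tr}\rho\log\sigma$. For a state $\rho$ on $A\otimes B$, set
$$E_R(\rho)=\min_{\sigma\in\mathrm{Sep}}D(\rho\|\sigma),$$
where $\mathrm{Sep}$ is the convex hull of the product states. Mixing $\sigma$ with a little of the maximally mixed state shows that the infimum over invertible separable states has the same value.

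The function $E_R$ is convex and subadditive, so $E_R^\infty(\rho)=\inf_n E_R(\rho^{\otimes n})/n$. The function $E_R^\infty$ is also convex. Indeed, expanding the tensor power gives
$$E_R\big((p\rho+(1-p)\tau)^{\otimes n}\big)\le\sum_k\binom nkp^k(1-p)^{n-k}\Big(E_R(\rho^{\otimes k})+E_R(\tau^{\otimes (n-k)})\Big),$$
and one concludes by the law of large numbers.

### 2.2 Tensor norms

Let $H=A\otimes B\otimes C$, of dimension $N$, with Hilbert norm $\|\cdot\|$. For $u\in H$ we write $\rho_u=\operatorname{tr}_C|u\rangle\langle u|$. Operators on $A\otimes B$ act on $H$ through the first two factors.

The *nuclear norm* $\|\cdot\|_\pi$ is the norm whose unit ball is the convex hull of the unit product vectors $a\otimes b\otimes c$. Its dual is the *injective norm*
$$\|u\|_\varepsilon=\max_{\|a\|=\|b\|=\|c\|=1}|\langle a\otimes b\otimes c,u\rangle|.$$
We have $\|u\|\le\|u\|_\pi$ and $\|u\|\le\sqrt N\,\|u\|_\varepsilon$. Maximizing first over $c$ gives
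$$\|u\|_\varepsilon^2=\max_{\sigma\in\mathrm{Sep}}\operatorname{tr}\sigma\rho_u=\max_{\sigma\in\mathrm{Sep}}\|\sigma^{1/2}u\|^2.\tag{1}$$

### 2.3 Interpolation

Call a vector-valued function on the strip $0\le\operatorname{Re}z\le1$ *admissible* if it is bounded, continuous, and holomorphic in the interior. For $0<\theta<1$, let
$$\|u\|_\theta=\inf_{F(\theta)=u}\ \sup_{t\in\mathbb R}\ \max\big(\|F(it)\|,\ \|F(1+it)\|_\pi\big),$$
the infimum being over admissible functions with values in $H$. Define $\|u\|_\theta^*$ in the same way, with $\|\cdot\|_\varepsilon$ in place of $\|\cdot\|_\pi$. Calderón's duality theorem [3, Section 4.5] says that these are dual norms:
$$\|u\|_\theta=\max\{|\langle v,u\rangle|:\ \|v\|_\theta^*\le1\}.$$

For a unit vector $\psi$, set
$$r_\theta(\psi)=\frac2\theta\log\|\psi\|_\theta .$$
A *norming vector* for $\psi$ is a vector $v_\theta$ such that $\|v_\theta\|^*_\theta\le1$ and $\langle v_\theta,\psi\rangle=\|\psi\|_\theta$.

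**Lemma 1.** *Norming vectors satisfy $1\le\|\psi\|_\theta\le\|v_\theta\|\le N^{\theta/2}$. They converge to $\psi$ as $\theta\to0$.*

*Proof.* The outer inequalities follow from the three lines theorem and the norm comparisons above. The middle one is Cauchy–Schwarz. Hence
$$\|v_\theta-\psi\|^2=\|v_\theta\|^2-2\|\psi\|_\theta+1\le N^\theta-1.\qquad\square$$

The next lemma will give both the upper and the lower bound.

**Lemma 2.** *Let $T$ be a positive definite operator on a Hilbert space $K$. Let $G$ be an admissible function with values in $K$, such that*
$$\|G(it)\|\le1,\qquad\|T\,G(1+it)\|\le L\qquad(t\in\mathbb R).$$
*If $G(\theta)=\lambda\xi$ with $\lambda>0$ and $\|\xi\|=1$, then*
$$\langle\xi,(\log T)\xi\rangle\le\log L-\frac1\theta\log\lambda .$$

*Proof.* Since $T^{it}$ is unitary, the three lines theorem applied to $T^zG(z)$ gives $\lambda\|T^\theta\xi\|\le L^\theta$. By Jensen's inequality,
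$$2\theta\,\langle\xi,(\log T)\xi\rangle\le\log\langle\xi,T^{2\theta}\xi\rangle\le2\theta\log L-2\log\lambda.\qquad\square$$

### 2.4 A factor of dimension two

The injective norm is not multiplicative in general, but it becomes so when one factor is a qubit. This is an operator norm counterpart of the recent additivity theorems for qubits [21, 22, 28], and the compression to two rows in its proof goes back to Audenaert [1]. We claim no priority for it, and give the proof for completeness.

We use two standard descriptions of the fidelity. Let $y_0,y_1\in B\otimes E$ have marginals $R_0,R_1$ on $B$. By the theorems of Fuchs–Caves [8] and Uhlmann [18],
$$\min_{(f_j)}\sum_j\sqrt{\langle f_j,R_0f_j\rangle\langle f_j,R_1f_j\rangle}
=\big\|\sqrt{R_0}\sqrt{R_1}\big\|_1
=\max_U\operatorname{Re}\langle y_0,(1\otimes U)y_1\rangle,\tag{2}$$
where $(f_j)$ runs over the orthonormal bases of $B$, and $U$ over the unitary operators on $E$.

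**Proposition 1.** *Suppose that one of $A,B,C$ has dimension at most two. Then for all $u\in A\otimes B\otimes C$ and $w\in A'\otimes B'\otimes C'$,*
$$\|u\otimes w\|_\varepsilon=\|u\|_\varepsilon\|w\|_\varepsilon .$$

*Proof.* The inequality $\ge$ is clear. The statement is symmetric in the three parties and unaffected by enlarging a factor, so we may suppose that $A$ has an orthonormal basis $e_0,e_1$. Normalize $\|u\|_\varepsilon=\|w\|_\varepsilon=1$, and write $u=e_0\otimes u_0+e_1\otimes u_1$.

Fix unit vectors $\alpha\in A\otimes A'$, $\beta\in B\otimes B'$ and $\gamma\in C\otimes C'$. Let $E$ be the dual space of $C'$. The linear map
$$g:C\to E,\qquad g(c)=\langle\gamma,c\otimes\cdot\,\rangle,$$
has Hilbert–Schmidt norm one. Put $y_i=(1\otimes g)u_i\in B\otimes E$, and choose a basis $(f_j)$ and a unitary $U$ attaining the extrema in (2). Expand
$$\alpha=\sum_ie_i\otimes\alpha_i,\qquad\beta=\sum_jf_j\otimes\beta_j,\qquad y_i=\sum_jf_j\otimes y_{ij},$$
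and let $s_i=\|\alpha_i\|$, so that $s_0^2+s_1^2=1$.

The number $\langle\alpha\otimes\beta\otimes\gamma,u\otimes w\rangle$ is the sum over $i,j$ of the contractions of $w$ with $\alpha_i$, $\beta_j$ and $y_{ij}$. Its modulus is therefore at most $\sum_{i,j}s_i\|\beta_j\|\|y_{ij}\|$. By Cauchy–Schwarz and (2), its squared modulus is at most
$$\sum_j\big(s_0\|y_{0j}\|+s_1\|y_{1j}\|\big)^2=\big\|s_0y_0+s_1(1\otimes U)y_1\big\|^2 .$$

Let $(h_k)$ be an orthonormal eigenbasis of $U$, with eigenvalues $\zeta_k$, and let $\ell_k=\langle h_k,g(\cdot)\rangle\in C^*$. The last expression equals
$$\sum_k\big\|(1\otimes\ell_k)(s_0u_0+s_1\zeta_ku_1)\big\|^2.$$
Each $s_0u_0+s_1\zeta_ku_1$ is the contraction of $u$ with a unit vector of $A$. Since $\|u\|_\varepsilon=1$, the sum is at most $\sum_k\|\ell_k\|^2=1$. $\square$

## 3 A universal separable state

In this section the dimensions of $A$, $B$, $C$ are arbitrary. We construct a separable state on $n$ copies that serves for all $\rho$ at once. The construction uses the fact that the powers $y^{\otimes n}$ span the symmetric power $\operatorname{Sym}^nH$, whose dimension
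$$m=\binom{n+N-1}{n}\le(n+1)^{N-1}$$
grows only polynomially.

**Proposition 2.** *For each $n$ there are separable states $\tau_1,\dots,\tau_m$ on $A\otimes B$ such that*
$$\sigma_n=\frac1m\sum_{j=1}^m\tau_j^{\otimes n}$$
*satisfies, for every unit vector $\psi\in H$ and every $\theta\in(0,1)$,*
$$D(\rho_\psi^{\otimes n}\|\sigma_n)\le n\big(r_\theta(\psi)-S(\rho_\psi)\big)+2\log m .$$

*Proof. First step.* Choose $y_1,\dots,y_m$ in the nuclear unit ball so as to maximize $|\det(y_1^{\otimes n},\dots,y_m^{\otimes n})|$, computed in a fixed basis of $\operatorname{Sym}^nH$. The maximum is not zero. By Cramer's rule, every $y$ with $\|y\|_\pi\le1$ satisfies
$$y^{\otimes n}=\sum_jt_j\,y_j^{\otimes n},\qquad|t_j|\le1.\tag{3}$$
Write each $y_j$ as a convex combination $\sum_k\lambda_{jk}\,a_{jk}\otimes b_{jk}\otimes c_{jk}$ of products of unit vectors, and define
$$\tau_j=\sum_k\lambda_{jk}\,|a_{jk}\otimes b_{jk}\rangle\langle a_{jk}\otimes b_{jk}| .$$

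*Second step.* Expanding the tensor powers in $\sigma_n$ and in (3), we get
$$\sigma_n=\sum_l\mu_l\,|x_l\rangle\langle x_l|,\qquad y^{\otimes n}=m\sum_l\mu_l\,x_l\otimes c_l .$$
Here $\mu$ is a probability distribution and the $x_l\in(A\otimes B)^{\otimes n}$ are unit vectors, both independent of $y$. The vectors $c_l\in C^{\otimes n}$ have norm at most one. For every $\xi\in H^{\otimes n}$, Cauchy–Schwarz gives
$$|\langle\xi,y^{\otimes n}\rangle|^2\le m^2\sum_l\mu_l\,|\langle\xi,x_l\otimes c_l\rangle|^2\le m^2\langle\xi,\sigma_n\xi\rangle .$$
Thus all $n$-th powers lie in $K=\operatorname{supp}\sigma_n\otimes C^{\otimes n}$. Taking inverses on $K$, we also have
$$\|\sigma_n^{-1/2}y^{\otimes n}\|\le m\qquad\text{whenever }\|y\|_\pi\le1.\tag{4}$$

*Third step.* Let $a>\|\psi\|_\theta$. There is an admissible $F$ with $F(\theta)=\psi/a$, $\|F(it)\|\le1$ and $\|F(1+it)\|_\pi\le1$. By (4), Lemma 2 applies to $G=F^{\otimes n}$ and $T=\sigma_n^{-1/2}$, with $L=m$ and $\lambda=a^{-n}$. It yields
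$$-\operatorname{tr}\rho_\psi^{\otimes n}\log\sigma_n\le2\log m+\frac{2n}\theta\log a .$$
Let $a$ decrease to $\|\psi\|_\theta$, and subtract $nS(\rho_\psi)$. $\square$

Dividing by $n$ and passing to the limit gives a bound valid in all dimensions.

**Corollary 1.** *For every unit vector $\psi\in H$ and every $\theta\in(0,1)$, one has $E_R^\infty(\rho_\psi)+S(\rho_\psi)\le r_\theta(\psi)$.*

## 4 The regularized relative entropy

We say that a state $\rho$ on $A\otimes B$ is *of qubit type* if one of the numbers $\dim A$, $\dim B$, $\operatorname{rank}\rho$ is at most two. Equivalently, $\rho=\rho_\psi$ for a unit vector $\psi$ in a space $A\otimes B\otimes C$ having a factor of dimension at most two.

**Theorem 1.** *Suppose that one of $A,B,C$ has dimension at most two. Let $\psi\in A\otimes B\otimes C$ be a unit vector, and $\rho=\rho_\psi$. Then*
$$E_R^\infty(\rho)+S(\rho)=\lim_{\theta\to0}\frac2\theta\log\|\psi\|_\theta=\inf_{0<\theta<1}\frac2\theta\log\|\psi\|_\theta .$$
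*Moreover, for every $n\ge1$, with $N=\dim(A\otimes B\otimes C)$,*
$$nE_R^\infty(\rho)\le E_R(\rho^{\otimes n})\le D(\rho^{\otimes n}\|\sigma_n)\le nE_R^\infty(\rho)+2(N-1)\log(n+1).$$

We prove the lower bound in the presence of an auxiliary state, which will be needed in the next section.

**Lemma 3.** *Under the hypothesis of the theorem, let $r=\limsup_{\theta\to0}r_\theta(\psi)$. For every state $\tau$ on any space $A'\otimes B'$,*
$$E_R(\rho^{\otimes n}\otimes\tau)\ge n\big(r-S(\rho)\big)+E_R^\infty(\tau).$$

*Proof.* Let $\psi'\in A'\otimes B'\otimes C'$ purify $\tau$. Choose norming vectors $v_\theta$ for $\psi$ and $w_\theta$ for $\psi'$. Let $\xi_\theta$ be the normalization of $v_\theta^{\otimes n}\otimes w_\theta$. Fix an invertible state $\sigma$, separable between $A^{\otimes n}\otimes A'$ and $B^{\otimes n}\otimes B'$.

For $0<c<1$ there are admissible functions $V$ and $W$ with $V(\theta)=cv_\theta$ and $W(\theta)=cw_\theta$, whose Hilbert norms are at most one on $\operatorname{Re}z=0$ and whose injective norms are at most one on $\operatorname{Re}z=1$. Put $G=V^{\otimes n}\otimes W$. By (1) and $n$ applications of Proposition 1,
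$$\|\sigma^{1/2}G(1+it)\|\le\|G(1+it)\|_\varepsilon=\|V(1+it)\|_\varepsilon^n\,\|W(1+it)\|_\varepsilon\le1.\tag{5}$$

Apply Lemma 2 with $T=\sigma^{1/2}$ and $L=1$, then let $c\to1$. Together with Lemma 1, this gives
$$-\langle\xi_\theta,(\log\sigma)\xi_\theta\rangle\ \ge\ \frac2\theta\log\big(\|v_\theta\|^n\|w_\theta\|\big)\ \ge\ n\,r_\theta(\psi)+r_\theta(\psi').$$
By Corollary 1, $r_\theta(\psi')\ge E_R^\infty(\tau)+S(\tau)$.

Now let $\theta\to0$, keeping $n$ and $\sigma$ fixed. By Lemma 1, $\xi_\theta$ tends to $\psi^{\otimes n}\otimes\psi'$. Hence
$$-\operatorname{tr}(\rho^{\otimes n}\otimes\tau)\log\sigma\ge nr+E_R^\infty(\tau)+S(\tau).$$
Subtract the entropy of $\rho^{\otimes n}\otimes\tau$ and take the infimum over $\sigma$. $\square$

*Proof of the theorem.* Corollary 1, and Lemma 3 with $A'=B'=\mathbb C$, give
$$\limsup_{\theta\to0}r_\theta(\psi)\le E_R^\infty(\rho)+S(\rho)\le\inf_\theta r_\theta(\psi).$$
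So the limit exists and the first assertion holds. In the second assertion, the first two inequalities follow from subadditivity and from the separability of $\sigma_n$. The third is Proposition 2 in the limit $\theta\to0$, which is legitimate because $\sigma_n$ does not depend on $\theta$. $\square$

Every state on $\mathbb C^2\otimes\mathbb C^d$ can be purified with $\dim C=2d$, so that $N=4d^2$.

**Corollary 2.** *For every state $\rho$ on $\mathbb C^2\otimes\mathbb C^d$,*
$$0\le\frac1nE_R(\rho^{\otimes n})-E_R^\infty(\rho)\le\frac{8d^2\log(n+1)}n .$$

In particular, $E_R^\infty(\rho)$ can be computed to any prescribed accuracy by one finite dimensional convex minimization, of size known in advance. Since $\sigma_n$ is a mixture of tensor powers, the theorem also shows that allowing each party to entangle its different copies lowers the relative entropy by only $O(\log n)$.

**Remark.** The hypothesis cannot be relaxed to dimension three. Let $\psi$ be the normalized determinant tensor in $(\mathbb C^3)^{\otimes3}$, so that $\rho$ is the antisymmetric state and $S(\rho)=\log3$. Hadamard's inequality gives $\|\psi\|_\varepsilon=6^{-1/2}$. The function $6^{z/2}\psi$ then shows that $\|6^{\theta/2}\psi\|^*_\theta\le1$, whence $r_\theta(\psi)-S(\rho)\ge\log2$. On the other hand $E_R(\rho^{\otimes2})=\log3$ by [25], so $E_R^\infty(\rho)\le\frac12\log3<\log2$.

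## 5 Additivity

**Theorem 2.** *Let $\omega$ be a state on $(A\otimes A')\otimes(B\otimes B')$, with marginals $\rho$ on $A\otimes B$ and $\tau$ on $A'\otimes B'$. If $\rho$ is of qubit type, then*
$$E_R^\infty(\omega)\ \ge\ E_R^\infty(\rho\otimes\tau)=E_R^\infty(\rho)+E_R^\infty(\tau).$$

*Proof.* Lemma 3 applied to $\tau^{\otimes n}$, together with Theorem 1, gives
$$E_R(\rho^{\otimes n}\otimes\tau^{\otimes n})\ge nE_R^\infty(\rho)+nE_R^\infty(\tau).$$
With subadditivity this proves the equality.

For the inequality, consider
$$\omega_s=(1-s)\,\rho\otimes\tau+s\,\omega,\qquad f(s)=E_R^\infty(\omega_s).$$
The support of $\omega$ is contained in that of $\rho\otimes\tau$. Hence $\omega_s$ is a state for $s$ in some interval $[-\delta,1]$ with $\delta>0$, and $D(\omega_s\|\rho\otimes\tau)=O(s^2)$ near zero.

All the $\omega_s$ have marginals $\rho$ and $\tau$. So for invertible separable states $\sigma$ and $\sigma'$ on the two groups of $n$ copies,
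$$D(\omega_s^{\otimes n}\|\sigma\otimes\sigma')=nD(\omega_s\|\rho\otimes\tau)+D(\rho^{\otimes n}\|\sigma)+D(\tau^{\otimes n}\|\sigma').$$
Optimizing, and using the equality just proved, we obtain $f(s)\le f(0)+O(s^2)$.

Since $f$ is convex, for small $s>0$ we have
$$(1+s)f(0)\le f(-s)+sf(1)\le f(0)+sf(1)+O(s^2).$$
Subtract $f(0)$, divide by $s$ and let $s\to0$. This gives $f(0)\le f(1)$. $\square$

By induction we deduce a bound for any state of which one party holds a register of qubits.

**Corollary 3.** *If $A_1,\dots,A_k$ are qubits, every state $\omega$ shared between $A_1\cdots A_k$ and $B_1\cdots B_k$ satisfies*
$$E_R(\omega)\ge E_R^\infty(\omega)\ge\sum_{i=1}^kE_R^\infty(\omega_{A_iB_i}).$$

## 6 Two qubits

Denote by $X^\Gamma$ the partial transpose of $X$ on the first party. We use the Størmer–Woronowicz theorem [27] in the following form. If $\dim A=2$ and $\dim B\le3$, a Hermitian operator with nonnegative expectation on all separable states can be written $P+Q^\Gamma$, with $P,Q\ge0$.

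### 6.1 The Rains bound

The Rains bound $R(\rho)$ [14] is the minimum of $D(\rho\|\sigma)$ over the operators $\sigma\ge0$ with $\|\sigma^\Gamma\|_1\le1$. Let $E_{\mathrm{PPT}}(\rho)$ be the minimum over states with positive partial transpose. Then $R\le E_{\mathrm{PPT}}\le E_R$.

Wang and Duan [26] showed that $R$ is not additive, even for two qubits. Moreover, two copies of a two-qubit system already carry entangled states with positive partial transpose. Nevertheless the three regularizations agree.

**Theorem 3.** *For every state $\rho$ on $\mathbb C^2\otimes\mathbb C^2$ or $\mathbb C^2\otimes\mathbb C^3$,*
$$R^\infty(\rho)=E_{\mathrm{PPT}}^\infty(\rho)=E_R^\infty(\rho).$$

*Proof.* Let $\|v\|_\varepsilon\le1$. By (1) we can write $1-\rho_v=P+Q^\Gamma$ with $P,Q\ge0$. Put $X=1-Q^\Gamma$, so that $0\le\rho_v\le X$.

The two diagonal blocks of $Q$ with respect to $A$ are those of $Q^\Gamma$, and are therefore at most $1$. A positive $2\times2$ block matrix is at most twice its block diagonal. Hence $0\le Q\le2$, and $\|X^\Gamma\|_\infty=\|1-Q\|_\infty\le1$.

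For any $\sigma\ge0$ on $n$ copies with $\|\sigma^\Gamma\|_1\le1$, we conclude that
$$\|\sigma^{1/2}v^{\otimes n}\|^2=\operatorname{tr}\sigma\rho_v^{\otimes n}\le\operatorname{tr}\sigma X^{\otimes n}=\operatorname{tr}\sigma^\Gamma(X^\Gamma)^{\otimes n}\le1.$$
In the proof of Lemma 3, the separability of $\sigma$ was used only to obtain this bound, in (5). With trivial $\tau$, that proof therefore gives $D(\rho^{\otimes n}\|\sigma)\ge nE_R^\infty(\rho)$ for every such invertible $\sigma$. As before, invertible $\sigma$ suffice. Thus $R^\infty\ge E_R^\infty$. $\square$

### 6.2 When one copy suffices

Let $\Psi^\pm=(|01\rangle\pm|10\rangle)/\sqrt2$. The sufficiency of the following condition is known [12, 13]. We show that it is also necessary.

**Theorem 4.** *Let $\rho$ be an entangled two-qubit state of full rank. Then $E_R^\infty(\rho)=E_R(\rho)$ if and only if, up to local unitaries, $\rho$ is diagonal either in the Bell basis or in the basis $|00\rangle,|11\rangle,\Psi^+,\Psi^-$.*

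These states form a set of dimension at most nine in a space of dimension fifteen. So $E_R^\infty<E_R$ for almost every entangled two-qubit state.

*Proof.* We use the criterion of Beigi, Rubboli and Tomamichel [2] for arbitrarily varying sources. Let $\mathcal F$ be a compact convex set of states containing an invertible one, and let $\sigma$ minimize $D(\rho\|\cdot)$ on $\mathcal F$. Suppose that for every $n$ the minimum of $D(\rho^{\otimes n}\|\cdot)$ over the convex hull of $\mathcal F^{\otimes n}$ is $nD(\rho\|\sigma)$. Their criterion asserts that
$$\operatorname{tr}\tau M_t\le1\quad\text{for all }\tau\in\mathcal F,\ t\in\mathbb R,\qquad\text{where }M_t=\sigma^{-(1+it)/2}\rho\,\sigma^{-(1-it)/2}.$$

Assume that $E_R^\infty(\rho)=E_R(\rho)$. Then $E_R(\rho^{\otimes n})=nE_R(\rho)$ for all $n$, so the criterion applies to $\mathcal F=\mathrm{Sep}$. The minimizer $\sigma$ is invertible, because $\rho$ is.

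Write $1-M_t=P_t+Q_t^\Gamma$ with $P_t,Q_t\ge0$. Since $\operatorname{tr}\sigma M_t=1$ and $\sigma^\Gamma\ge0$, we get $P_t=0$, and $Q_t$ is supported in $\ker\sigma^\Gamma$. This kernel contains no nonzero product vector, as $\sigma$ is positive definite, so it has dimension at most one. It is not zero, because $\rho\ne\sigma$ implies $M_0\neq1$. After local unitaries it is spanned by a unit vector $\phi=a|00\rangle+b|11\rangle$ with $a,b>0$. Thus
$$M_t=1-x_tW,\qquad W=|\phi\rangle\langle\phi|^\Gamma,\qquad x_0>0 .$$

Now $M_t=\sigma^{-it/2}M_0\,\sigma^{it/2}$. Taking traces gives $x_t=x_0$. Hence $W$ commutes with $\sigma$, and $\rho=\sigma(1-x_0W)$. The eigenvalues of $W$ are $a^2,b^2,ab,-ab$, with eigenvectors $|00\rangle,|11\rangle,\Psi^+,\Psi^-$. If $a\ne b$ they are distinct, and $\rho$ is diagonal in that basis.

If $a=b$, then $2W$ is the swap operator. Since $\sigma$ commutes with it, the two local Bloch vectors of $\sigma$ are equal and its correlation matrix is symmetric. Since $\operatorname{tr}\sigma W=0$, every product vector in a separable decomposition of $\sigma$ has orthogonal factors. The two Bloch vectors are therefore also opposite, and so they vanish. A unitary $U\otimes U$ diagonalizes the correlation matrix and preserves $W$. After this change of basis, $\sigma$ and $\rho$ are Bell diagonal.

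Conversely, suppose that $\rho$ is diagonal in one of the two bases. In the first case, average a minimizer $\sigma$ over the operators $U\otimes U$ with $U$ a Pauli matrix or the identity. In the second, average it over the swap and the operators $\operatorname{diag}(1,e^{it})^{\otimes2}$. This produces a minimizer diagonal in the same basis as $\rho$.

Put $M=\rho\sigma^{-1}$. First order optimality gives $\operatorname{tr}\tau M\le1$ for all separable $\tau$. Proposition 1, applied to a purification of $M$, gives $\operatorname{tr}\tau M^{\otimes n}\le1$ for every separable $\tau$ on $n$ copies. Measuring in an eigenbasis of $M^{\otimes n}$ and using Jensen's inequality, we conclude that
$$D(\rho^{\otimes n}\|\tau)\ge n\operatorname{tr}\rho\log M-\log\operatorname{tr}\tau M^{\otimes n}\ge nE_R(\rho).\qquad\square$$

## 7 An explicit case

There are obstructions to a closed formula for $E_R$ on general two-qubit states [23], and we do not claim one for $E_R^\infty$. But the interpolation problem can be solved by hand for the following family. Let $p_1,p_2,p_3$ be positive numbers with sum one, and let
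$$\rho=|\chi\rangle\langle\chi|+p_3|00\rangle\langle00|,\qquad\chi=\sqrt{p_1}\,|10\rangle+\sqrt{p_2}\,|01\rangle .$$
This is the state obtained from $\sqrt{p_1}\,|10\rangle+\sqrt{1-p_1}\,|01\rangle$ by amplitude damping of the second qubit, with transmissivity $p_2/(1-p_1)$.

**Theorem 5.** *For these states,*
$$E_R^\infty(\rho)=p_3\log p_3-(1-p_1)\log(1-p_1)-(1-p_2)\log(1-p_2).$$

Set $q_i=1-p_i$, and let $e_1=|100\rangle$, $e_2=|010\rangle$, $e_3=|001\rangle$. Then $\psi=\sum_i\sqrt{p_i}\,e_i$ purifies $\rho$. With $\{i,j,k\}=\{1,2,3\}$, define
$$F(z)=\sum_i\sqrt{p_i}\,(q_jq_k)^{z/2}\,e_i .$$
Clearly $F(0)=\psi$ and $\|F(it)\|=1$. The second estimate below is contained in the known formula for the injective norm of such tensors [17], but is quickly checked directly.

**Lemma 4.** *For all real $t$, one has $\|F(1+it)\|_\pi\le1$ and $\|F(-1-it)\|_\varepsilon\le1$.*

*Proof.* Diagonal local unitaries change the phases of the three coefficients at will, so we may take $t=0$. The first estimate follows from
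$$F(1)=\frac1{2\pi}\int_0^{2\pi}e^{-i\varphi}\bigotimes_{j=1}^3\big(\sqrt{q_j}\,|0\rangle+e^{i\varphi}\sqrt{p_j}\,|1\rangle\big)\,d\varphi .$$

For the second, write $F(-1)=\sum_is_ie_i$, where $s_i^2=p_i/(q_jq_k)$. Since $q_jq_k=p_i+p_jp_k$, each $s_i$ is at most one. With $\kappa=p_1p_2/(q_1q_2)$, we have
$$1-s_3^2=\kappa,\qquad s_1^2+s_2^2-s_3^2=\frac{2\kappa}{q_3},\qquad s_1^2s_2^2=\frac\kappa{q_3^2}.$$
As the coefficients are nonnegative, it suffices to contract the third factor with a unit vector $(x,y)$ having nonnegative entries. This gives the matrix
$$\begin{pmatrix}s_3y&s_2x\\ s_1x&0\end{pmatrix}.$$
Its singular values $m_1\ge m_2$ satisfy $m_1m_2=s_1s_2x^2\le1$, and
$$(1-m_1^2)(1-m_2^2)=1-s_3^2y^2-(s_1^2+s_2^2)x^2+s_1^2s_2^2x^4=\kappa\Big(1-\frac{x^2}{q_3}\Big)^2\ge0 .$$
If $m_1>1$, this would force $m_2\ge1$, contradicting $m_1m_2\le1$. $\square$

*Proof of the theorem.* By the lemma, $\|F(\theta)\|_\theta\le1$ and $\|F(-\theta)\|^*_\theta\le1$. Put $\xi=F'(0)$, so that $F(\pm\theta)=\psi\pm\theta\xi+O(\theta^2)$. On the one hand,
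$$\|\psi\|_\theta\ge\langle F(-\theta),\psi\rangle=1-\theta\langle\psi,\xi\rangle+O(\theta^2).$$
On the other hand, the norming vectors $v_\theta$ tend to $\psi$ by Lemma 1, and therefore
$$\|\psi\|_\theta=\operatorname{Re}\langle v_\theta,F(\theta)\rangle-\theta\operatorname{Re}\langle v_\theta,\xi\rangle+O(\theta^2)\le1-\theta\langle\psi,\xi\rangle+o(\theta).$$
Theorem 1 now gives
$$E_R^\infty(\rho)+S(\rho)=-2\langle\psi,\xi\rangle=-\sum_ip_i\log(q_jq_k)=-\sum_iq_i\log q_i .$$
It remains to subtract $S(\rho)=-p_3\log p_3-q_3\log q_3$. $\square$

The answer is the classical mutual information between the outcomes of measuring the two qubits in the computational basis. For $p_1=p_2$ it reduces to the one-copy value found by Vedral and Plenio [24]. For $p_1=\frac12$, the state is locally equivalent to the Choi state $J_\eta$ of the amplitude damping channel of transmissivity $\eta=2p_2$. Together with Theorem 3 we obtain
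$$E_R^\infty(J_\eta)=R^\infty(J_\eta)=\log2-\frac{2-\eta}2\log(2-\eta)+\frac{1-\eta}2\log(1-\eta).$$
This is in particular an upper bound on the distillable entanglement and the distillable key of $J_\eta$ [19, 20].
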